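\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand*{\E}{\mathbb{E}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\cW}{\mathcal{W}}
\newcommand*{\cQ}{\mathcal{Q}}

\title{Supersaturation of induced hexagons, octagons and theta graphs\\ in locally sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is $(c,t)$-sparse if the edge density between any two sets of at least $t$ vertices is at most $1-c$. Ding, Gao, Liu, Luan, and Sun asked whether, for every $c>0$, each $n$-vertex $(c,t)$-sparse graph with at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges contains $\Omega(t^{2\ell-2}n^2)$ induced copies of $C_{2\ell}$. The answer was known to be positive for $C_4$, by work of Fox, Nenadov, and Pham, and for $c$ sufficiently close to $1$, by work of D\v{z}avoronok, Gabsdil, Mylet, Popa, and Shao. We settle the first two open cases, $C_6$ and $C_8$, for every $c>0$. More generally, we obtain the optimal order of magnitude for the number of induced theta graphs whose paths have length $3$ or $4$. For cycles of length at least $10$ the problem remains open.
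\end{abstract}

\section{Introduction}

The \emph{Tur\'{a}n number} $\mathrm{ex}(n,H)$ is the largest size of an $n$-vertex graph with no copy of $H$. Once a graph has many more edges than this, one expects it to contain about as many copies of $H$ as a random graph of the same density. Statements of this kind are called \emph{supersaturation} results, and their systematic study for bipartite $H$ goes back to Erd\H{o}s and Simonovits \cite{ES}.

Complete graphs show that no number of edges forces an \emph{induced} even cycle, so the induced problem requires an assumption on the host graph. Hunter, Milojevi\'{c}, Sudakov, and Tomon \cite{HMST} considered $K_{s,s}$-free hosts. Fox, Nenadov, and Pham \cite{FNP} worked with a more flexible condition. For $c>0$ and $t\ge1$, a graph $\Gamma$ is \emph{$(c,t)$-sparse} if
\[
e(A,B)\le(1-c)|A||B| \qquad\text{for all $A,B\subseteq V(\Gamma)$ with $|A|,|B|\ge t$.}
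\]
Here $A$ and $B$ may intersect, and $e(A,B)$ counts the ordered pairs $(a,b)\in A\times B$ with $ab\in E(\Gamma)$. We regard $c$ as fixed, while $t$ may grow with the order of $\Gamma$. In this paper we count induced cycles and theta graphs in such hosts, with no restriction on $c$.

\subsection{Even cycles}

Bondy and Simonovits \cite{BS} proved that average degree $d\ge Cn^{1/\ell}$ forces a copy of $C_{2\ell}$, and Simonovits (see \cite{ES,JY}) showed that it forces $\Omega(d^{2\ell})$ copies. Confirming a conjecture from \cite{FNP}, Ding, Gao, Liu, Luan, and Sun \cite{DGLLS} proved that every $(c,t)$-sparse graph with at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges has an induced $C_{2\ell}$, where $C=C(c,\ell)$. They asked for the corresponding supersaturation result.

\begin{problem}[{\cite{DGLLS}, see also \cite{DGMPS}}]\label{prob}
Given $c>0$ and an integer $\ell\ge2$, are there $C,C'>0$ such that every $n$-vertex $(c,t)$-sparse graph with at least $Ct^{1-1/\ell}n^{1+1/\ell}$ edges contains at least $C't^{2\ell-2}n^2$ induced copies of $C_{2\ell}$?
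\end{problem}

The case $\ell=2$ is covered by \cite{FNP}. Dong, Gao, Li, and Liu \cite{DGLL} proved supersaturation for induced even cycles in almost-regular $K_{s,s}$-free graphs, under a density assumption that is exponential in $s$. The closest earlier result is due to D\v{z}avoronok, Gabsdil, Mylet, Popa, and Shao \cite{DGMPS}. They answered Problem~\ref{prob} positively when $c\ge1-\varepsilon$ for some $\varepsilon$ of order $\ell^{-2}$, and raised the possibility of a counterexample for small $c$.

The proof in \cite{DGMPS} shows that each possible chord of a random cycle is present with probability at most about $1-c$, and then takes a union bound over the chords. This needs $c$ to be close to $1$. For the existence problem the restriction is harmless, because a $(c,t)$-sparse graph with no induced $C_{2\ell}$ is $(1-\varepsilon,O(t))$-sparse \cite{DGLLS}. For counting, this reduction is not available: a single dense spot on $O(t)$ vertices spoils the stronger sparsity condition, but contains only $O(t^{2\ell})$ cycles.

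Our first result removes the restriction on $c$ for hexagons and octagons.

\begin{theorem}\label{thm:cycle}
For every $c>0$ and $\ell\in\{3,4\}$, there exist $C,\gamma>0$ such that the following holds. Every $n$-vertex $(c,t)$-sparse graph with average degree $d\ge Ct^{1-1/\ell}n^{1/\ell}$ contains at least $\gamma d^{2\ell}$ induced copies of $C_{2\ell}$.
\end{theorem}

Since $d^{2\ell}\ge C^{2\ell}t^{2\ell-2}n^2$, this settles Problem~\ref{prob} for $\ell=3$ and $\ell=4$. We do not settle it for $\ell\ge5$.

\subsection{Theta graphs}

Let $\Theta_\ell^m$ be the graph formed by joining two vertices with $m$ internally disjoint paths of length $\ell$. Faudree and Simonovits \cite{FS} proved that $\mathrm{ex}(n,\Theta_\ell^m)=O(n^{1+1/\ell})$, and Dong, Gao, Li, and Liu \cite{DGLL} obtained the same order for induced copies in $K_{s,s}$-free graphs. They find an induced theta graph by first showing that almost all cycles of length $2\ell$ are induced. In a $(c,t)$-sparse graph with small $c$, the induced cycles may be a small minority, as in a dense random graph. We show that induced theta graphs are nevertheless abundant.

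\begin{theorem}\label{thm:theta}
For every $c>0$, $\ell\in\{3,4\}$ and integer $m\ge2$, there exist $C,\gamma>0$ such that the following holds. Every $n$-vertex $(c,t)$-sparse graph with average degree $d\ge Ct^{1-1/\ell}n^{1/\ell}$ contains at least
\[
\gamma\cdot\frac{d^{\ell m}}{n^{m-2}}
\]
induced copies of $\Theta_\ell^m$.
\end{theorem}

Theorem~\ref{thm:cycle} is the case $m=2$. The bound is optimal up to the constant $\gamma$. Indeed, $\Theta_\ell^m$ has $2+(\ell-1)m$ vertices and $\ell m$ edges, so the expected number of its copies in $G(n,d/n)$ is at most $d^{\ell m}/n^{m-2}$. For $c<1$ and $d\le(1-c)n/2$, this random graph is $(c,O_c(\log n))$-sparse with high probability.

In place of a union bound, our proof excludes the chords one at a time, losing a factor of about $c$ for each. To exclude a chord we resample its two ends independently, and this must not disturb the chords excluded earlier. In general only a whole half of the cycle can be resampled, which is too coarse. The main observation is that chords themselves create finer moves: if chords are frequent, then a positive proportion of the cycles have a vertex that can be resampled on its own. For $\ell\le4$ this gives enough freedom to handle every chord.

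\medskip

\noindent\textbf{Organization.}
Section~\ref{sec:prelim} contains three preliminary lemmas. In Section~\ref{sec:theta} we state a dichotomy for random closed walks and deduce Theorem~\ref{thm:theta} from it. The dichotomy is proved in Section~\ref{sec:dich}. Section~\ref{sec:remarks} describes what is missing for longer cycles.

\section{Preliminaries}\label{sec:prelim}

Decreasing $c$ or increasing $t$ weakens the sparsity condition. Hence, after doubling $C$, we may assume that $0<c\le1$ and that $t$ is a positive integer. Induced subgraphs of $(c,t)$-sparse graphs are $(c,t)$-sparse. No constant below depends on $t$ or on the host graph.

Let $G$ be a graph with adjacency matrix $A$ and maximum degree $\Delta(G)$. We write $N(u,v)$ for the set of common neighbors of $u$ and $v$, and $\deg(u,v)=|N(u,v)|$. Two vertices are \emph{apart} if they are distinct and non-adjacent. Let $h_j(G)=\operatorname{tr}A^{2j}$ be the number of closed walks of length $2j$. For a fixed integer $\ell\ge2$, we call $G$ \emph{$D$-spread} if it has an edge and
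\[
h_\ell(G)\ge D\cdot\Delta(G)\cdot h_{\ell-1}(G).
\]

We shall use chords as edges of new cycles, so it is important to work in an \emph{induced} subgraph of the host. The next lemma provides one by truncating the degrees.

\begin{lemma}\label{lem:truncate}
For every $\ell\ge2$ there is $a\in(0,1)$ with the following property. Every $n$-vertex graph $\Gamma$ with average degree $d>0$ has an induced subgraph $G$ such that $h_\ell(G)\ge ad^{2\ell}$ and $G$ is $a(d^\ell/n)^{1/(\ell-1)}$-spread.
\end{lemma}

\begin{proof}
Set $a=\min_{j\ge1}2^j(32j^4)^{-\ell}$, where $j$ ranges over the positive integers. Let $V_1$ be the set of vertices of degree at most $2d$, and for $j\ge2$ let $V_j$ be the set of vertices with degree in $(2^{j-1}d,2^jd]$. The \emph{type} of an edge is the largest $j$ such that it meets $V_j$. Since $\sum_j1/(2j^2)<1$, for some $j$ there are at least $nd/(4j^2)$ edges of type $j$.

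Let $G=\Gamma[V_1\cup\dots\cup V_j]$. Then $\Delta(G)\le2^jd$ and $|V_j|\le2^{1-j}n$. The largest eigenvalue $\lambda$ of $G$ therefore satisfies
\[
\lambda^2\ge\frac{e(V_j,V(G))^2}{|V_j|\cdot n}\ge\frac{2^jd^2}{32j^4}.
\]
It follows that $h_\ell(G)\ge\lambda^{2\ell}\ge a2^{j(\ell-1)}d^{2\ell}\ge ad^{2\ell}$. The numbers $h_i(G)$ are the even power sums of the eigenvalues, so they form a log-convex sequence. Using $h_1(G)=2e(G)\le nd$, we obtain
\[
\frac{h_\ell(G)}{h_{\ell-1}(G)}\ge\Bigl(\frac{h_\ell(G)}{h_1(G)}\Bigr)^{\frac1{\ell-1}}
\ge2^jd\Bigl(\frac{ad^\ell}{n}\Bigr)^{\frac1{\ell-1}}
\ge\Delta(G)\cdot a\Bigl(\frac{d^\ell}{n}\Bigr)^{\frac1{\ell-1}}.\qedhere
\]
\end{proof}

From now on, $(v_i)_{i\in\mathbb{Z}/2\ell\mathbb{Z}}$ denotes a uniformly random closed walk of length $2\ell$ in $G$. Its distribution is invariant under rotations and reflections of the indices. It is an induced cycle if and only if the vertices at every two non-consecutive positions are apart. Its two \emph{halves} are
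\[
P^+=(v_0,v_1,\dots,v_\ell),\qquad P^-=(v_0,v_{-1},\dots,v_{-\ell}).
\]
Let $\cW_{x,y}$ be the set of walks $(p_0,\dots,p_\ell)$ with $p_0=x$ and $p_\ell=y$. Then
\begin{equation}\label{eq:ends}
\PP\bigl((v_0,v_\ell)=(x,y)\bigr)=\frac{|\cW_{x,y}|^2}{h_\ell(G)},
\end{equation}
and conditionally on this event $P^+$ and $P^-$ are independent uniform elements of $\cW_{x,y}$. When $\cW_{x,y}\ne\varnothing$, let $\pi^i_{x,y}(u)$ be the proportion of walks in $\cW_{x,y}$ with $p_i=u$. We abbreviate the random distribution $\pi^i_{v_0,v_\ell}$ to $\pi^i$.

The following computation is taken from \cite{DGMPS}, and is in the spirit of Janzer's method for counting degenerate cycles \cite{Janzer}. We include the short proof.

\begin{lemma}\label{lem:spread}
Let $G$ be $D$-spread and let $i\in[\ell-1]$. Then $\E\sum_u\pi^i(u)^2\le1/D$. Consequently, $\PP(\pi^i(v_i)>\eta)\le1/(\eta D)$ for every $\eta>0$.
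\end{lemma}

\begin{proof}
For each vertex $u$, the sequence $A^{2j}(u,u)$ is log-convex in $j$ by the Cauchy--Schwarz inequality. Hence \eqref{eq:ends} gives
\begin{align*}
h_\ell(G)\cdot\E\sum_u\pi^i(u)^2&=\sum_{u,x,y}A^i(x,u)^2A^{\ell-i}(u,y)^2=\sum_uA^{2i}(u,u)A^{2\ell-2i}(u,u)\\
&\le\sum_uA^2(u,u)A^{2\ell-2}(u,u)\le\Delta(G)h_{\ell-1}(G).
\end{align*}
Since $\E\,\pi^i(v_i)=\E\sum_u\pi^i(u)^2$, the second assertion follows from Markov's inequality.
\end{proof}

Sparsity enters the proof only through the next lemma. It is a conditional form of the bound on the adjacency bilinear form used in \cite{DGMPS}. The point for us is that the loss is proportional to $\PP(E)$, up to a small additive error.

\begin{lemma}\label{lem:separate}
Let $G$ be $(c,t)$-sparse and let $\eta>0$. Let $X,Y,Z$ be random variables on a finite probability space, with $X$ and $Y$ conditionally independent given $Z$. Suppose that a vertex $u$ and an event $E_1$ are determined by $(X,Z)$, and that a vertex $w$ and an event $E_2$ are determined by $(Y,Z)$. Put $E=E_1\cap E_2$. Assume that whenever $E$ occurs, the value taken by $u$ and the value taken by $w$ each have conditional probability at most $\eta$ given $Z$. Then
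\[
\PP(\text{$E$ occurs and $u,w$ are apart})\ge c\,\PP(E)-2\eta t.
\]
\end{lemma}

\begin{proof}
It suffices to prove the inequality conditionally on each value of $Z$. So assume that $Z$ is constant and $\PP(E)=\PP(E_1)\PP(E_2)>0$. Define $\alpha(v)=\PP(E_1,\,u=v)$ and $\beta(v)=\PP(E_2,\,w=v)$. If $\alpha(v)>0$, then $\PP(E,\,u=v)>0$ by independence, and so $\alpha(v)\le\eta$. Likewise $\beta(v)\le\eta$ for all $v$.

If $\PP(E_1)$ or $\PP(E_2)$ is less than $\eta t$, then the right-hand side is negative. Otherwise $\alpha/\PP(E_1)$ and $\beta/\PP(E_2)$ are probability vectors with entries at most $1/t$. Every such vector is a convex combination of uniform distributions on $t$-element sets. Sparsity thus implies that
\[
\PP\bigl(E,\ uw\in E(G)\bigr)\le(1-c)\,\PP(E).
\]
Finally, $\PP(E,\,u=w)=\sum_v\alpha(v)\beta(v)\le\eta\le2\eta t$.
\end{proof}

\section{Supersaturation of induced theta graphs}\label{sec:theta}

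Let $K\ge1$ be a parameter, and consider a walk $P=(p_0,\dots,p_\ell)$ in $G$. We call a position $i\in[\ell-1]$
\begin{itemize}
\item \emph{scattered} in $P$ if $\pi^i_{p_0,p_\ell}(p_i)\le1/(Kt)$, and
\item \emph{free} in $P$ if $\deg(p_{i-1},p_{i+1})\ge Kt$.
\end{itemize}
Thus a scattered position has many alternatives when the whole walk is resampled, and a free position has many alternatives even when the rest of the walk is fixed. We call $P$ \emph{$K$-flexible} if it is an induced path and every odd position in $[\ell-1]$ is free. When $\ell\in\{3,4\}$, this covers all interior positions except position $2$.

Our main technical result is the following dichotomy. It is essential that $\rho$ does not depend on $K$.

\begin{theorem}\label{thm:dich}
For $\ell\in\{3,4\}$ and $c,\varepsilon\in(0,1]$, there exists $\rho\in(0,1)$ such that for every $K\ge1$ there is $C_0>0$ with the following property. If $G$ is $(c,t)$-sparse and $C_0t$-spread, then
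\begin{itemize}
\item[\textup{(i)}] the random closed walk is an induced cycle with probability at least $1-\varepsilon$, or
\item[\textup{(ii)}] its half $P^+$ is $K$-flexible with probability at least $\rho$.
\end{itemize}
\end{theorem}

We first show how to exclude the chords between several walks, and then deduce Theorem~\ref{thm:theta} from Theorem~\ref{thm:dich}.

\subsection{Excluding chords one at a time}

The next lemma allows any number of free positions on each walk, together with one scattered position.

\begin{lemma}\label{lem:arms}
Let $G$ be $(c,t)$-sparse and suppose that $\cW_{x,y}\ne\varnothing$. For each $j\in[m]$, let $k_j\in[\ell-1]$ and $F_j\subseteq[\ell-1]\setminus\{k_j\}$. Let $\cQ_j\subseteq\cW_{x,y}$ be a set of walks in which $k_j$ is scattered and all positions in $F_j$ are free, and write $q_j=|\cQ_j|/|\cW_{x,y}|$.

Choose $P_1,\dots,P_m\in\cW_{x,y}$ independently and uniformly, and mark the positions $F_j\cup\{k_j\}$ on $P_j$. Suppose that there are at most $N$ pairs of marked positions on different walks. Then, with probability at least
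\[
c^Nq_1\cdots q_m-\frac{2N}{K},
\]
we have $P_j\in\cQ_j$ for all $j$, and the vertices at every two marked positions on different walks are apart.
\end{lemma}

\begin{proof}
Call $k_j$ the \emph{main} position of $P_j$, and call the positions in $F_j$ \emph{secondary}. List the pairs of marked positions on different walks in the following order: first those with two main positions, then those with exactly one, and finally those with none. Let $B_r$ be the event that $P_j\in\cQ_j$ for all $j$ and that each of the first $r$ pairs is occupied by vertices that are apart. Then $\PP(B_0)=q_1\cdots q_m$, so it is enough to prove that
\begin{equation}\label{eq:step}
\PP(B_r)\ge c\,\PP(B_{r-1})-\frac2K.
\end{equation}

Suppose that the $r$-th pair is occupied by a vertex $u$ of $P_i$ and a vertex $w$ of $P_j$. Let $X=P_i$ if the position of $u$ is main, and $X=u$ if it is secondary. Define $Y$ from $P_j$ and $w$ in the same way. Let $Z$ record the vertices at all positions of $P_1,\dots,P_m$ that are not included in $X$ or $Y$. Since the walks are independent, $X$ and $Y$ are conditionally independent given $Z$.

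If $X=P_i$, then $u$ has distribution $\pi^{k_i}_{x,y}$ given $Z$. If $X=u$, then given $Z$ the vertex $u$ is uniform on the common neighborhood of its predecessor and its successor in $P_i$. In both cases, whenever $P_i\in\cQ_i$, the value of $u$ has conditional probability at most $1/(Kt)$. The same holds for $w$.

We next check that no condition in the definition of $B_{r-1}$ involves both $X$ and $Y$. This is clear for the conditions $P_s\in\cQ_s$, each of which concerns one walk. For the earlier pairs there are three cases.
\begin{itemize}
\item Both positions are main. Every earlier pair consists of two main positions, so none of them joins $P_i$ to $P_j$.
\item Exactly one position is main, say that of $u$. Every other pair joining $P_i$ to the position of $w$ consists of two secondary positions, and so comes later in the list.
\item Both positions are secondary. Then the $r$-th pair is the only one involving both $X$ and $Y$.
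\end{itemize}
Hence $B_{r-1}$ is the intersection of an event determined by $(X,Z)$ and an event determined by $(Y,Z)$. Lemma~\ref{lem:separate} with $\eta=1/(Kt)$ now gives \eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:theta} assuming Theorem~\ref{thm:dich}}

Let $\rho$ be given by Theorem~\ref{thm:dich} for $\varepsilon=1/(2m^2)$, and set
\[
N=(\ell m)^2,\qquad \xi=\frac{c^N}{2}\Bigl(\frac\rho4\Bigr)^m,\qquad K=\frac{2N}{\xi}.
\]
Note that $\xi\le\rho/4<1/2$. Let $C_0$ be given by Theorem~\ref{thm:dich} for this $K$. We may assume that $C_0\ge2K/\rho$. Take $C=C_0/a$, where $a$ is the constant of Lemma~\ref{lem:truncate}.

Let $\Gamma$ satisfy the hypothesis of Theorem~\ref{thm:theta}. Then $(d^\ell/n)^{1/(\ell-1)}\ge Ct$. By Lemma~\ref{lem:truncate}, $\Gamma$ has a $C_0t$-spread induced subgraph $G$ with $h_\ell(G)\ge ad^{2\ell}$. Every induced subgraph of $G$ is induced in $\Gamma$, so we work in $G$.

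Call an ordered pair $(x,y)$ \emph{good} if $\cW_{x,y}\ne\varnothing$ and at least $\xi|\cW_{x,y}|^m$ tuples in $\cW_{x,y}^m$ consist of the $m$ paths of an induced $\Theta_\ell^m$.

\begin{claim}\label{claim:good}
The pair $(v_0,v_\ell)$ is good with probability at least $\xi$.
\end{claim}

\begin{poc}
Suppose first that alternative (i) of Theorem~\ref{thm:dich} holds. Here we use the averaging argument by which Dong, Gao, Li, and Liu \cite{DGLL} pass from cycles to theta graphs. Let $b(x,y)$ be the probability that two independent uniform walks in $\cW_{x,y}$ fail to form an induced $C_{2\ell}$. Then $\E\,b(v_0,v_\ell)\le1/(2m^2)$, and so $b(v_0,v_\ell)\le1/m^2$ with probability at least $1/2$. If $b(x,y)\le1/m^2$, then in at least half of the tuples in $\cW_{x,y}^m$ every two walks form an induced $C_{2\ell}$. Each such tuple forms an induced $\Theta_\ell^m$, so $(x,y)$ is good.

Now suppose that alternative (ii) holds. Let $\cQ_{x,y}$ be the set of $K$-flexible walks in $\cW_{x,y}$ in which position $2$ is scattered, and let $q(x,y)=|\cQ_{x,y}|/|\cW_{x,y}|$. By Lemma~\ref{lem:spread},
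\[
\E\,q(v_0,v_\ell)\ge\rho-\frac{K}{C_0}\ge\frac\rho2.
\]
Thus $q(v_0,v_\ell)\ge\rho/4$ with probability at least $\rho/4$. Fix $(x,y)$ with $q(x,y)\ge\rho/4$. Apply Lemma~\ref{lem:arms} with $\cQ_j=\cQ_{x,y}$, with $k_j=2$, and with $F_j$ the set of odd numbers in $[\ell-1]$. Since $\ell\in\{3,4\}$, all interior positions are marked. Hence a proportion at least $2\xi-2N/K=\xi$ of the tuples in $\cW_{x,y}^m$ consist of induced paths whose interiors are pairwise disjoint and have no edges between them. Again $(x,y)$ is good.
\end{poc}

By Claim~\ref{claim:good} and \eqref{eq:ends}, the sum of $|\cW_{x,y}|^2$ over the good pairs is at least $\xi ad^{2\ell}$. There are at most $n^2$ good pairs and $m\ge2$, so convexity gives
\[
\sum_{(x,y)\text{ good}}\xi|\cW_{x,y}|^m\ge\xi n^2\Bigl(\frac{\xi ad^{2\ell}}{n^2}\Bigr)^{m/2}=\xi(\xi a)^{m/2}\cdot\frac{d^{\ell m}}{n^{m-2}}.
\]
The left-hand side is at most the number of labeled induced copies of $\Theta_\ell^m$ in $G$. As $\Theta_\ell^m$ has at most $\ell m$ vertices, Theorem~\ref{thm:theta} follows with $\gamma=\xi(\xi a)^{m/2}/(\ell m)!$. \qed

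\section{Chords and flexible paths}\label{sec:dich}

In this section we prove Theorem~\ref{thm:dich}. Call a pair of vertices \emph{$K$-rich} if they are apart and have at least $Kt$ common neighbors. We show that frequent chords force rich pairs, and that rich pairs force flexible paths. The first step works for every $\ell$.

\begin{lemma}\label{lem:rich}
For $\ell\ge2$ and $c,\varepsilon\in(0,1]$, there exists $\delta\in(0,1)$ such that for every $K\ge1$ there is $C_1>0$ with the following property. Suppose that $G$ is $(c,t)$-sparse and $C_1t$-spread, and that the random closed walk fails to be an induced cycle with probability at least $\varepsilon$. Then $(v_0,v_2)$ is $K$-rich with probability at least $\delta$.
\end{lemma}

\begin{lemma}\label{lem:flex}
Let $\ell\in\{3,4\}$ and $c,\delta\in(0,1]$. Put $\rho=c^4\delta^2/8$, and let $K\ge8/\rho$. Suppose that $G$ is $(c,t)$-sparse and $(4Kt/\delta)$-spread, and that $(v_0,v_2)$ is $K$-rich with probability at least $\delta$. Then $P^+$ is $K$-flexible with probability at least $\rho$.
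\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dich} assuming Lemmas~\ref{lem:rich} and~\ref{lem:flex}]
Take $\delta$ from Lemma~\ref{lem:rich} and put $\rho=c^4\delta^2/8$. Being $K$-flexible becomes stronger as $K$ grows, so we may assume that $K\ge8/\rho$. Let $C_0=\max\{C_1,4K/\delta\}$. If (i) fails, then the two lemmas applied in turn give (ii).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rich}}

The argument is a form of dependent random choice. Set
\[
\sigma=\frac{\varepsilon}{4\ell^2},\qquad \delta=\frac{c\sigma^2}{16},\qquad \eta=\frac{\delta}{Kt},\qquad C_1=\frac{4K}{\delta\sigma},\qquad D=C_1t.
\]
Then $1/(\eta D)=\sigma/4$ and $1/D\le\sigma$.

The closed walk has fewer than $2\ell^2$ pairs of non-consecutive positions. So for one such pair, the two vertices fail to be apart with probability at least $2\sigma$. The cyclic distance between the two positions lies between $2$ and $\ell$. By symmetry, we may take them to be $1$ and $-k$ for some $k\in[\ell-1]$. These positions are interior to different halves, so Lemma~\ref{lem:spread} gives
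\[
\PP(v_1=v_{-k})=\E\sum_u\pi^1(u)\pi^k(u)\le\frac12\,\E\sum_u\bigl(\pi^1(u)^2+\pi^k(u)^2\bigr)\le\sigma.
\]
Hence $v_1$ is adjacent to $v_{-k}$ with probability at least $\sigma$.

Given $(v_0,v_\ell)$, sample an additional vertex $z$ from $\pi^k$, independently of both halves. Then $(v_0,v_\ell,v_1,z)$ has the same distribution as $(v_0,v_\ell,v_1,v_{-k})$. Consider the events
\begin{align*}
E_1&=\bigl\{v_1z\in E(G),\ \ \pi^1(v_1)\le\eta,\ \ \pi^k(z)\le\eta\bigr\},\\
E_2&=\bigl\{v_{-1}z\in E(G),\ \ \pi^1(v_{-1})\le\eta,\ \ \pi^k(z)\le\eta\bigr\},
\end{align*}
and let $E=E_1\cap E_2$. By Lemma~\ref{lem:spread}, we have $\PP(E_1)\ge\sigma-2/(\eta D)=\sigma/2$. Given $Z=(v_0,v_\ell,z)$, the vertices $v_1$ and $v_{-1}$ are independent, each with distribution $\pi^1$. Therefore
\[
\PP(E)=\E\bigl[\PP(E_1\mid Z)^2\bigr]\ge\frac{\sigma^2}{4}=\frac{4\delta}{c}.
\]
Applying Lemma~\ref{lem:separate} with $X=u=v_1$ and $Y=w=v_{-1}$, we obtain
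\begin{equation}\label{eq:apart}
\PP(\text{$E$ occurs and $v_1,v_{-1}$ are apart})\ge4\delta-2\eta t\ge2\delta.
\end{equation}

On the other hand, condition on the whole closed walk. The vertex $z$ still has distribution $\pi^k$, and $E$ requires it to be a vertex of $N(v_1,v_{-1})$ of probability at most $\eta$. Thus
\begin{equation}\label{eq:poor}
\PP\bigl(\text{$E$ occurs and }\deg(v_1,v_{-1})<Kt\bigr)\le Kt\eta=\delta.
\end{equation}
Subtracting \eqref{eq:poor} from \eqref{eq:apart} shows that $(v_{-1},v_1)$ is $K$-rich with probability at least $\delta$. By rotation, the same holds for $(v_0,v_2)$. \qed

\subsection{Proof of Lemma~\ref{lem:flex}}

We look for a flexible path that starts in $P^+$, passes through $v_0$, and ends in $P^-$. Let
\[
R=(v_2,v_1,v_0,\dots,v_{2-\ell}).
\]
The reflection $i\mapsto2-i$ shows that $R$ has the same distribution as $P^+$. By Lemma~\ref{lem:spread}, any given interior position of either half fails to be scattered with probability at most $\delta/4$.

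For each $(x,y)$ with $\cW_{x,y}\ne\varnothing$, we apply Lemma~\ref{lem:arms} with $m=2$ and $N=4$. Let $\cQ_1$ consist of the walks in $\cW_{x,y}$ in which $(p_0,p_2)$ is $K$-rich and position $2$ is scattered. Position $1$ is free in all these walks, so we may take $k_1=2$ and $F_1=\{1\}$. The second family depends on $\ell$. Below, $q_1$ and $q_2$ are evaluated at the random pair $(v_0,v_\ell)$.
\begin{itemize}
\item If $\ell=3$, let $\cQ_2$ consist of the walks in which position $1$ is scattered, and take $k_2=1$ and $F_2=\varnothing$. Then
\[
\E[q_1q_2]=\PP(P^+\in\cQ_1,\ P^-\in\cQ_2)\ge\delta-\frac\delta4-\frac\delta4\ge\frac{\delta^2}{4}.
\]
\item If $\ell=4$, take $\cQ_2=\cQ_1$, $k_2=2$ and $F_2=\{1\}$. Then
\[
\E[q_1q_2]=\E[q_1^2]\ge\Bigl(\delta-\frac\delta4\Bigr)^2\ge\frac{\delta^2}{4}.
\]
\end{itemize}
Averaging Lemma~\ref{lem:arms} over $(v_0,v_\ell)$, we see that its conclusion holds for $(P_1,P_2)=(P^+,P^-)$ with probability at least
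\[
\frac{c^4\delta^2}{4}-\frac8K\ge2\rho-\rho=\rho.
\]
It remains to check that $R$ is $K$-flexible whenever this happens.

If $\ell=3$, then $R=(v_2,v_1,v_0,v_{-1})$. The pair $(v_2,v_0)$ is $K$-rich, and both $v_1$ and $v_2$ are apart from $v_{-1}$. So $R$ is an induced path in which position $1$ is free.

If $\ell=4$, then $R=(v_2,v_1,v_0,v_{-1},v_{-2})$. The pairs $(v_2,v_0)$ and $(v_0,v_{-2})$ are $K$-rich, and each of $v_1,v_2$ is apart from each of $v_{-1},v_{-2}$. So $R$ is an induced path in which positions $1$ and $3$ are free. \qed

\section{Concluding remarks}\label{sec:remarks}

Problem~\ref{prob} remains open for $\ell\ge5$ and small $c$. The lemmas of Section~\ref{sec:prelim}, as well as Lemmas~\ref{lem:arms} and~\ref{lem:rich}, hold for every $\ell$. The difficulty is that our reflection argument produces free positions of only one parity. For $\ell\ge5$, each half has at least two interior positions of the other parity. We can only resample these together, so several potential chords change at once, and Lemma~\ref{lem:separate} gives no control over their joint behavior. The cycle $C_{10}$ is the first case in which a further idea is needed.

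The proof of Lemma~\ref{lem:rich} turns the ends of chords into common neighbors, so it needs the chords to be edges of the graph in which we count. The estimates in \cite{DGMPS} do not need this: for $c$ close to $1$, they count the cycles of an almost-regular subgraph $G\subseteq\Gamma$ that are induced in $\Gamma$. We do not know whether this stronger statement holds for all $c>0$, even for $C_6$.

\end{document}
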